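\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\vc}{\circledast}
\newcommand{\cc}{\boxtimes}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Raptor codes achieve capacity only on erasure channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Under belief propagation, Raptor codes achieve the capacity of every binary erasure channel.
  Whether they can do so on any other binary-input symmetric channel has been open since the
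  2006 work of Etesami and Shokrollahi. We prove that they cannot. The result allows any
  degree distributions and any linear block or LDPC precodes of rate tending to $1$, even when
  the precode is decoded jointly with the rest of the code. More precisely, the least possible
  overhead lies between $c_0\sigma^4$ and $\sqrt{\sigma}$, where $c_0>0$ is an absolute constant
  and $\sigma$ is an explicit parameter of the channel that vanishes only for erasure channels.
  The decoder is a recursion on a Galton--Watson tree, and achieving capacity forces its
  distribution map to agree with the identity to high order at the trivial fixed point.
  This determines the degree distribution one mass at a time, and the mass required at
  degree~$6$ is negative.
\end{abstract}

\maketitle

\section{Introduction}

A basic goal of coding theory is to communicate at rates close to capacity with a fast decoder.
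For codes on sparse random graphs, the usual decoder is belief propagation, and one tries to
reach capacity by tuning the degrees of the graph. On the erasure channel the tuning can be done
exactly. On noisy channels numerical searches come close, but they cannot tell a small gap from
no gap.

This paper settles the matter for LT codes and Raptor codes, the standard fountain codes.
An LT encoder produces each transmitted bit by drawing a degree $d$ from a distribution $\Omega$
and adding $d$ randomly chosen input bits modulo~$2$. A Raptor code first protects the input with a
\emph{precode} of rate close to $1$, which recovers the few bits that the LT decoder misses.
Two examples frame the problem. On an erasure channel, the decoder is governed by a map on
$[0,1]$. For a code operating exactly at capacity with $\Omega_d=1/(d(d-1))$ for $d\geq2$, this map
is the identity, and small perturbations of this code achieve capacity \cite{Luby,Raptor}.
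On a binary symmetric channel, the decoder is governed by a map on a space of probability
measures. Etesami and Shokrollahi \cite{ES} found the limits that $\Omega_1$ and $\Omega_2$ must have
along a capacity-achieving sequence. Their work leaves open whether such a sequence exists,
for this channel or for any other that is not an erasure channel.

We prove that no such sequence exists (Theorem~\ref{thm:overhead}). On every symmetric channel
other than an erasure channel, a Raptor code must receive a fixed fraction more bits than
capacity requires, however its degrees are chosen.

The method comes from Johnson's study of recursive events on Galton--Watson trees \cite{Johnson}.
He calls a recursion \emph{$m$-concordant} if its distribution map matches the identity through
$m$ derivatives at zero. Concordance imposes a triangular system of equations that fixes the masses of
the child distribution one at a time, and the real issue is whether those masses are
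nonnegative. In his setting they always are \cite[Theorem~1.2 and Lemma~3.5]{Johnson}.
We show that a Raptor code near capacity must be approximately concordant, solve the resulting
triangular system, and find that it demands $\Omega_6<0$.

Before stating the results, we describe the recursion.

\subsection{General notation}

Send a uniformly random $X\in\{\pm1\}$ through a binary-input memoryless symmetric channel with
output $Y$. Up to equivalence, the channel is determined by the law of $U=\E[X\mid Y]^2$: the
receiver is told $U$ and sees $X$ flipped with probability $(1-\sqrt U)/2$. We therefore use the word
\emph{channel} for a probability measure on $[0,1]$. The useless channel is $\delta_0$, the perfect
channel is $\delta_1$, and the \emph{erasure channels} are their mixtures.

For a finite measure $\nu$ on $[0,1]$, let $m_j(\nu)=\int u^j\,d\nu$. The capacity of a channel $x$, in
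bits, is
\begin{align*}
  I(x)=\sum_{j=1}^\infty\gamma_jm_j(x),\qquad\text{where }\gamma_j=\frac{1}{2j(2j-1)\ln2}.
\end{align*}
Since $\sum_j\gamma_j=1$ and $\gamma_1>2/3$, we have
\begin{align}\label{eq:I.m}
  \tfrac23m_1(x)\leq I(x)\leq m_1(x).
\end{align}

Let $U\sim x$ and $U'\sim y$ be independent. If two independent bits are observed through $x$
and $y$, their parity is observed through the channel $x\cc y$, the law of $UU'$. If a single bit is
observed through both $x$ and $y$, the combined channel $x\vc y$ is the law of a random variable that,
given $U$ and $U'$, equals
\begin{align}\label{eq:vc}
  \biggl(\frac{\sqrt U\pm\sqrt{U'}}{1\pm\sqrt{UU'}}\biggr)^2
  \qquad\text{with probability }\frac{1\pm\sqrt{UU'}}{2}.
\end{align}
Both operations are commutative and associative, and they extend bilinearly to finite measures.
Their identities are $\delta_1$ and $\delta_0$, respectively. For a power series
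$\Lambda(z)=\sum_i\Lambda_iz^i$, write $\Lambda^{\vc}(x)=\sum_i\Lambda_ix^{\vc i}$, and define
$\Lambda^{\cc}(x)$ similarly. For a finite measure $\nu$ of total mass $\abs\nu$, let
\begin{align*}
  \Poi(\nu)=e^{-\abs\nu}\sum_{n=0}^\infty\frac{\nu^{\vc n}}{n!}.
\end{align*}
Then $\Poi(\nu+\nu')=\Poi(\nu)\vc\Poi(\nu')$, and mass of $\nu$ at $0$ has no effect on $\Poi(\nu)$.

Write $x\preceq y$ if $x$ is degraded with respect to $y$, meaning that its output can be
simulated from the output of $y$. We use three standard facts; see \cite[Chapter~4]{RU} and
\cite[Section~II]{KRU}.
\begin{enumerate}[(F1)]
  \item The order $\preceq$ is preserved by $\vc$, $\cc$, and mixtures, and
    $\delta_0\preceq x\preceq x\vc y$. If $x\preceq y$ and $f$ is even, continuous, and convex on
    $[-1,1]$, then $\int f(\sqrt u)\,dx\leq\int f(\sqrt u)\,dy$.
  \item $I(x\vc y)+I(x\cc y)=I(x)+I(y)$.
  \item The Bhattacharyya parameter $Z(x)=\int\sqrt{1-u}\,dx$ satisfies $Z(x\vc y)=Z(x)Z(y)$
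    and $1-I(x)\leq Z(x)$.
\end{enumerate}
Applying (F1) to $f(\theta)=\theta^{2j}$ and to $f(\theta)=j(2j-1)\theta^2-\theta^{2j}$ gives
\begin{align}\label{eq:order}
  0\leq m_j(y)-m_j(x)\leq j(2j-1)\bigl(m_1(y)-m_1(x)\bigr)\qquad\text{if }x\preceq y.
\end{align}
Since $m_j(x\cc y)=m_j(x)m_j(y)$, fact (F2) gives
\begin{align}\label{eq:gain}
  I(x\vc y')-I(x\vc y)=\sum_{j=1}^\infty\gamma_j\bigl(1-m_j(x)\bigr)\bigl(m_j(y')-m_j(y)\bigr).
\end{align}

Constants implied by $O(\cdot)$ are absolute. When a hypothesis contains $O(\cdot)$, the constants
in the conclusion depend only on the constants in the hypothesis.

\subsection{Decoding as a recursion on a tree}

Throughout the paper, transmission takes place over a channel $W$ of capacity $C=I(W)>0$. Set
\begin{align*}
  \kappa_j=\frac{m_j(W)}{m_1(W)},\qquad \sigma=1-\kappa_2=\frac{\int u(1-u)\,dW}{\int u\,dW}.
\end{align*}
We call $\sigma\in[0,1)$ the \emph{softness} of $W$. It is zero if and only if $W$ is an erasure
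channel.

Consider an LT code with $k$ input bits and $\alpha k$ transmitted bits, whose degree
distribution $\Omega$ on $\{1,2,\ldots\}$ has finite mean. We call $\alpha>0$ the \emph{load}, and we
set $w_d=\alpha\Omega_d$ and $w(z)=\sum_dw_dz^d$. As $k\to\infty$, the neighborhood of an input bit
converges to a Galton--Watson tree. For each $d$, an input bit has a Poisson number, with mean
$dw_d$, of children that are transmitted bits of degree~$d$. Each of these has $d-1$ input bits as its
children.

Belief propagation computes the posterior of the root on this tree. If the input bits
two levels below the root are seen through a channel $x$, then the root is seen through
\begin{align*}
  \Psi(x)=\Poi(\nu_x),\qquad\text{where }\nu_x=\sum_{d=1}^\infty dw_d\,W\cc x^{\cc(d-1)}.
\end{align*}
We call $\Psi$ the \emph{distribution map}. It preserves $\preceq$ by (F1). It is convenient to
encode the degree distribution by the function
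\begin{align*}
  F(z)=m_1(W)\,w'(z),
\end{align*}
a power series with nonnegative coefficients. With this notation,
\begin{align}\label{eq:nu.moments}
  m_j(\nu_x)=\kappa_jF\bigl(m_j(x)\bigr).
\end{align}

Without a precode, $t$ rounds of decoding let us see a typical input bit through the $t$th iterate
of $\Psi$ applied to $\delta_0$, in the limit $k\to\infty$. This description is known as
\emph{density evolution} \cite{RU,ES}. As is customary, we measure the performance of belief
propagation by density evolution, so that the block length tends to infinity before the number of
rounds does.

\subsection{Precodes}\label{subsec:precodes}

A precode that takes part in the decoding gives each input bit an additional observation, through
a channel $e_t$ in round~$t$. Density evolution then starts from $x_0=v_0=e_0=\delta_0$ and reads
\begin{align}\label{eq:DE}
  v_{t+1}=\Psi(x_t),\qquad x_{t+1}=v_{t+1}\vc e_{t+1}.
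\end{align}
We have two kinds of precode in mind.
\begin{enumerate}[(i)]
  \item \emph{Block precodes.} The input is cut into blocks, each a codeword of a fixed linear
    code of rate $1-\beta$. The code and its length are arbitrary, and the decoder marginalizes
    exactly over each block. Here $e_{t+1}=E(v_t)$, where $E(v)$ is the channel through which
    a uniformly chosen coordinate of a random codeword is seen when all other coordinates are
    observed through $v$. A coordinate that is constant on the code counts as perfectly known.
  \item \emph{LDPC precodes.} The input is a codeword from an irregular LDPC ensemble. Let $\Lambda$
    be the generating function of the bit degrees, let $\lambda=\Lambda'/\Lambda'(1)$, and let $\rho$
    be the generating function of the number of other edges at the check containing a random edge.
    The design rate is $1-\beta$, where $\beta=\Lambda'(1)\int_0^1\rho$. Here $y_0=\delta_0$ and
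    \begin{align*}
      g_t=v_t\vc\lambda^{\vc}(y_t),\qquad y_{t+1}=\rho^{\cc}(g_t),\qquad e_t=\Lambda^{\vc}(y_t).
    \end{align*}
\end{enumerate}
Our proofs use very little about the precode, and we take that little as a definition.

\begin{define}\label{def:system}
  A \emph{Raptor system} over $W$ consists of a series $w$ as above and channels
  $\delta_0=e_0\preceq e_1\preceq\cdots$. It has \emph{redundancy at most $\beta$} if the channels
  defined by \eqref{eq:DE} satisfy
  \begin{align}\label{eq:redundancy}
    \bigl(1-m_1(x_t)\bigr)\,m_1(e_{t+1})\leq2\beta\qquad\text{for all }t\geq0.
  \end{align}
\end{define}

\begin{prop}\label{prop:precodes}
  An LT code with a block precode of rate $1-\beta$, or with an LDPC precode of design rate
  $1-\beta$, gives a Raptor system with redundancy at most $\beta$.
\end{prop}

In any Raptor system, $v_t$ and $x_t$ increase in the order $\preceq$, by induction. We write
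$I_\infty=\lim_tI(x_t)$. Along a sequence of systems, the limiting bit error probability tends
to $0$ if and only if $I_\infty\to1$. The sequence \emph{achieves capacity} if in addition the
redundancy tends to $0$ and the load tends to $1/C$.

\subsection{Results}

The erasure channel suggests that a code achieves capacity by making $\Psi$ nearly the identity
along the path taken by the decoder. This leads to three questions:
\begin{enumerate}[(a)]
  \item Which degree distributions make $\Psi$ nearly the identity along a path leaving $\delta_0$?
    \label{q:a}
  \item Must a code near capacity have this property, even with help from its precode?\label{q:b}
  \item How close to capacity can a Raptor code come?\label{q:c}
\end{enumerate}

For question~\ref{q:a}, we need a form of concordance that makes sense for a map on measures and
tolerates small errors.

\begin{define}\label{def:concordant}
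  Suppose $\sigma>0$. Let $0<\epsilon\leq1/100$ and $\eta=\sigma^2\epsilon^6$. We say that $\Psi$ is
  \emph{concordant at scale $\epsilon$} if there are channels $x_0,\ldots,x_N$, with first moments
  $q_t=m_1(x_t)$, such that
  \begin{enumerate}[(i)]
    \item $q_0=0$ and $q_{N-1}<\sigma\epsilon\leq q_N$;
    \item $0\leq q_{t+1}-q_t\leq\eta$ for $0\leq t<N$;
    \item $\abs{m_j(\Psi(x_t))-m_j(x_t)}\leq15\eta$ for $j=1,2,3$ and $0\leq t\leq N$.
  \end{enumerate}
\end{define}

Concordance determines $F$ through fifth order.

\begin{thm}\label{thm:coefficients}
  Suppose $\sigma>0$, and let $A=\kappa_2/(1-\kappa_2)$ and $B=\kappa_3/(1-\kappa_3)$. If $\Psi$ is
  concordant at scale $\epsilon$, then for $0\leq z\leq\sigma\epsilon$,
  \begin{align*}
    F(z)=z+z^2+f_3z^3+f_4z^4+f_5z^5+O(\sigma^2\epsilon^6),
  \end{align*}
  where
  \begin{align*}
    f_3&=\tfrac13-3A,\\
    f_4&=1+20A+45A^2,\\
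    f_5&=-\tfrac95-131A-765A^2-819A^3-45B(1+3A)^2.
  \end{align*}
\end{thm}

The coefficient of $z^5$ in $F$ is a positive multiple of $\Omega_6$, while $f_5$ is negative for
every channel. This gives the answer to question~\ref{q:a}:

\begin{cor}\label{cor:none}
  There is an absolute constant $\epsilon_0\in(0,1/100]$ such that if $\sigma>0$, then no
  distribution map is concordant at any scale $\epsilon\leq\epsilon_0$.
\end{cor}

The answer to question~\ref{q:b} is yes. Combined with the corollary, it yields an inequality
for all Raptor systems.

\begin{thm}\label{thm:main}
  There is an absolute constant $c_0>0$ with the following property. For every channel $W$ of positive
  capacity, every Raptor system over $W$ with load $\alpha$ and redundancy at most $\beta$ satisfies
  \begin{align*}
    \alpha C+4\beta^{1/3}\geq I_\infty+c_0\sigma^4I_\infty^{12}.
  \end{align*}
\end{thm}

For question~\ref{q:c}, call $\alpha$ \emph{sufficient} if for every $\zeta>0$ there is a
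Raptor system over $W$ with load at most $\alpha$, redundancy at most $\zeta$, and
$I_\infty\geq1-\zeta$. The \emph{optimal overhead} is
\begin{align*}
  \ov(W)=\inf\{\alpha C-1\colon\alpha\text{ is sufficient}\}.
\end{align*}

\begin{thm}\label{thm:overhead}
  For every channel $W$ of positive capacity,
  \begin{align*}
    c_0\sigma^4\leq\ov(W)\leq\sqrt\sigma.
  \end{align*}
  In particular, a capacity-achieving sequence of Raptor codes exists if and only if $W$ is an
  erasure channel.
\end{thm}

The lower bound is the new part. The upper bound follows from a standard argument, and we include
it to show that softness is the right parameter: along any sequence of channels, the optimal
overhead tends to $0$ exactly when $\sigma$ does.

\begin{remark}\label{rmk:two.stage}
  Theorem~\ref{thm:main} also applies to a precode of any fixed rate $r$ under two-stage decoding,
  in which the LT decoder runs first and its beliefs are treated as outputs of a memoryless
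  channel. The first stage is a Raptor system with $\beta=0$, and the second needs $r\leq I_\infty$.
  Hence the overall rate $r/\alpha$ is at most $C/(1+c_0\sigma^4r^{11})$.

  Some restriction on the precode is unavoidable. If $\Omega_1=1$ and $\alpha$ is small, the LT
  encoder merely samples bits of the precode with few repetitions, and a good precode of low rate
  can do all of the work.
\end{remark}

\begin{example}\label{ex:BSC}
  The binary symmetric channel with crossover probability $p\in(0,1/2)$ is $W=\delta_{(1-2p)^2}$.
  It has $\sigma=4p(1-p)$, so its optimal overhead is positive, and it remains bounded away from
  $0$ as $p\to1/2$. In this limit, $A$ and $B$ tend to $0$ and $C/m_1(W)$ tends to $\gamma_1$. At load
  $1/C$, the coefficients in Theorem~\ref{thm:coefficients} then correspond to
  \begin{align*}
    (\Omega_2,\ldots,\Omega_6)=\gamma_1\bigl(\tfrac12,\tfrac13,\tfrac1{12},\tfrac15,-\tfrac3{10}\bigr)
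      \approx(.361,\,.240,\,.060,\,.144,\,-.216).
  \end{align*}
  For the binary-input Gaussian channel, $W$ is concentrated on $(0,1)$. Thus $\sigma>0$, and the
  optimal overhead is positive at every signal-to-noise ratio.
\end{example}

\subsection{Related work}

LT codes are due to Luby \cite{Luby} and Raptor codes to Shokrollahi \cite{Raptor}. Their study on
noisy channels goes back to \cite{PY,ES}. Etesami and Shokrollahi prove that a capacity-achieving
sequence must have $\Omega_1\to0$ and $\Omega_2\to C/(2m_1(W))$, which in our notation says that
$F(0)\to0$ and $F'(0)\to1$. Because the limit of $\Omega_2$ depends on $W$, no single sequence can achieve
capacity on all binary symmetric channels, or on all Gaussian channels. To our knowledge this was the
strongest negative result. It does not exclude a sequence designed for one channel, though none had
been found (see for example \cite{RY}). For LDPC codes, Liu and Urbanke \cite{LU} use
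a first-order condition in a similar way, to show that many sequences designed for the erasure channel
fail on other channels.

Degree distributions for noisy channels are often designed by approximating the messages by
Gaussians \cite{ES,SJ}. Under that approximation, the matching condition gives a formal series,
the case $A=B=0$ of Theorem~\ref{thm:coefficients}. We recall this series from that literature and
claim no credit for it or for its signs. It does not decide the problem, since the messages on a
fixed channel are not Gaussian. The discrepancy already changes $f_3$, by an amount that is
unbounded as $\sigma\to0$.

On the erasure channel, the principle that capacity forces derivatives to match is Shokrollahi's
flatness condition \cite{Flat}. Our accounting of information in Proposition~\ref{prop:balance} is a
quantitative version of the area theorems and matching conditions of \cite{AKtB,MMRU}, and it is close
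to the potential function calculations of \cite{KYMP}. Expanding a recursion for posteriors in its
moments near the trivial fixed point is familiar from reconstruction on trees \cite{Sly}.

Spatial coupling takes a different route to capacity, by changing the ensemble \cite{KRU}. See \cite{AU}
for coupled LT codes and \cite{Kasai} for a recent result with bounded degrees. Our theorem shows that
for Raptor codes some change of ensemble is necessary.

\subsection{Sketches of proofs}

By \eqref{eq:nu.moments}, one step of the recursion multiplies the $j$th moment of a weak channel by
about $\kappa_jF'(0)$. Concordance makes $F'(0)$ close to $1$, so the first moment is critical. When
$\sigma>0$, the higher moments are subcritical. As a result, at an approximate fixed point they are
determined by the first moment, and the $j$th has the order of $m_1^j$. In
Section~\ref{sec:analytic} we expand the first three moments of $\Poi(\nu)$ in this regime. In
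Section~\ref{sec:concordance} we eliminate the second and third moments and solve for $F$, proving
Theorem~\ref{thm:coefficients}. Erasure channels escape the argument because all of their moments
are critical together.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. We add up the information gained in each
round of decoding and compare the total with $\alpha C$. Each round wastes an amount at least
proportional to the square of its progress. Thus a code near capacity moves in tiny steps, and by
\eqref{eq:redundancy} its precode contributes almost nothing to the early ones. The early iterates of
the decoder then witness concordance, contradicting Corollary~\ref{cor:none}.

\section{Analytic properties of the distribution map}\label{sec:analytic}

We first bound the information gained by a vertex when the messages from its children improve.

\begin{lemma}\label{lem:children}
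  Let $\Lambda$ be a probability generating function with $0<\Lambda'(1)<\infty$, and let
  $\lambda=\Lambda'/\Lambda'(1)$. For channels $x$ and $y\preceq y'$,
  \begin{multline*}
    I\bigl(x\vc\Lambda^{\vc}(y')\bigr)-I\bigl(x\vc\Lambda^{\vc}(y)\bigr)\\
    \leq\Lambda'(1)\sum_{j=1}^\infty\gamma_j\bigl(1-m_j(x\vc\lambda^{\vc}(y))\bigr)
       \bigl(m_j(y')-m_j(y)\bigr).
  \end{multline*}
\end{lemma}
\begin{proof}
  In $x\vc y^{\vc i}$, replace the $i$ copies of $y$ by $y'$ one at a time. At each replacement,
  the remaining factors combine to a channel that is at least $x\vc y^{\vc(i-1)}$ in the order
  $\preceq$. By \eqref{eq:order} and \eqref{eq:gain}, the total increase of $I$ is at most
  \begin{align*}
    i\sum_j\gamma_j\bigl(1-m_j(x\vc y^{\vc(i-1)})\bigr)\bigl(m_j(y')-m_j(y)\bigr).
  \end{align*}
  Multiply by $\Lambda_i$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:precodes}]
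  In both cases, the updates preserve $\preceq$ and start from $\delta_0$, so all the sequences of
  channels are increasing. Since $v_t\preceq x_t$, it suffices to prove \eqref{eq:redundancy} with $v_t$
  in place of $x_t$.

  For a block precode, we use the area argument of \cite{AKtB}. Let $\psi(p)$ be the probability that
  a uniformly chosen coordinate is determined when each of the others is revealed independently with
  probability $p$. Reveal the coordinates at independent uniform times in $[0,1]$. Those not determined
  by their predecessors form an information set, so $\int_0^1\psi=\beta$. As $\psi$ is increasing,
  $(1-p)\psi(p)\leq\beta$.

  The channel $\delta_u$ can be simulated from an erasure channel that reveals its input with
  probability $\sqrt u$, by replacing erasures with fair coin flips. By mixing, $v_t$ is degraded with
  respect to the erasure channel that reveals its input with probability $p=\int\sqrt u\,dv_t$. Hence
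  $m_1(e_{t+1})\leq\psi(p)$. Since $1-m_1(v_t)\leq1-p^2\leq2(1-p)$, the claim follows.

  For an LDPC precode, let
  \begin{align*}
    S=\sum_{n=0}^t\bigl(I(v_n\vc e_{n+1})-I(v_n\vc e_n)\bigr).
  \end{align*}
  Keeping only the term $j=1$ in \eqref{eq:gain} and using $v_n\preceq v_t$, we get
  $S\geq\gamma_1(1-m_1(v_t))\,m_1(e_{t+1})$. On the other hand, $m_j(y_{n+1})=\rho(m_j(g_n))$ and
  $m_j(g_0)=m_j(y_0)=0$. By Lemma~\ref{lem:children},
  \begin{align*}
    S&\leq\Lambda'(1)\sum_j\gamma_j\sum_{n=0}^t\bigl(1-m_j(g_n)\bigr)\bigl(m_j(y_{n+1})-m_j(y_n)\bigr)\\
     &\leq\Lambda'(1)\biggl(\rho(0)+\int_0^1(1-z)\rho'(z)\,dz\biggr)=\beta.
  \end{align*}
  Since $\gamma_1>1/2$, this completes the proof.
\end{proof}

We turn to the moments of $\Poi(\nu)$. For $u,z\in[0,1]$, let $K_j(u,z)=m_j(\delta_u\vc\delta_z)$.

\begin{lemma}\label{lem:kernels}
  For all $u,z\in[0,1]$,
  \begin{align}\label{eq:K1.bounds}
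    z(1-u)^2\leq K_1(u,z)-u\leq z,
  \end{align}
  and
  \begin{align*}
    K_1(u,z)&=u+z-2uz+uz(u+z)-2u^2z^2+u^2z^2(u+z)+O(u^3z^3),\\
    K_2(u,z)&=u^2+z^2+6uz-12uz(u+z)+6uz(u^2+z^2)+36u^2z^2\\
      &\qquad+O\bigl(u^2z^2(u+z)\bigr),\\
    K_3(u,z)&=u^3+z^3+15uz(u+z)+O\bigl(uz(u^2+z^2)\bigr).
  \end{align*}
\end{lemma}
\begin{proof}
  The case $u=z=1$ is trivial, so assume $uz<1$. Let $s=u+z$ and $r=\sqrt{uz}$, and note that
  $2r\leq s\leq2$. By \eqref{eq:vc},
  \begin{align*}
    K_j(u,z)=\tfrac12(s+2r)^j(1+r)^{1-2j}+\tfrac12(s-2r)^j(1-r)^{1-2j}.
  \end{align*}
  For $j=1$ this equals $(s-2r^2)/(1-r^2)=u+z(1-u)^2/(1-uz)$, which gives \eqref{eq:K1.bounds}.
  For $r\leq1/2$, Taylor expansion in $r$ with $s$ held fixed gives
  \begin{align*}
    K_1&=s+(s-2)(r^2+r^4)+O(r^6),\\
    K_2&=s^2+(4-12s+6s^2)r^2+(24-40s+15s^2)r^4+O(r^6),\\
    K_3&=s^3+(12s-30s^2+15s^3)r^2+O(r^4).
  \end{align*}
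  These hold for $r>1/2$ as well, because $0\leq K_j\leq1$. Now substitute for $s$ and $r$, discarding
  terms that are $O(sr^4)$ in the second line and $O(s^2r^2)$ in the third.
\end{proof}

Integrating \eqref{eq:K1.bounds} shows that
\begin{align}\label{eq:subadditive}
  m_1(x\vc y)\leq m_1(x)+m_1(y).
\end{align}
For the rest of the section, fix a finite measure $\nu$ on $[0,1]$ and write
\begin{align*}
  a=m_1(\nu),\qquad b=m_2(\nu),\qquad c=m_3(\nu).
\end{align*}
Let $M_j(\tau)=m_j(\Poi(\tau\nu))$ for $0\leq\tau\leq1$. Then $M_j(0)=0$, and differentiating the series
for $\Poi(\tau\nu)$ term by term gives
\begin{align}\label{eq:ODE}
  M_j'(\tau)=\iint\bigl(K_j(u,z)-u^j\bigr)\,\Poi(\tau\nu)(du)\,\nu(dz).
\end{align}

\begin{lemma}\label{lem:crude}
  The channel $v=\Poi(\nu)$ satisfies
  \begin{align*}
    \frac{a}{1+a}\leq m_1(v)\leq a,\qquad m_2(v)=b+O(a^2),\qquad m_3(v)=c+O(ab+a^3).
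  \end{align*}
\end{lemma}
\begin{proof}
  By \eqref{eq:K1.bounds}, \eqref{eq:ODE}, and Jensen's inequality, $a(1-M_1)^2\leq M_1'\leq a$.
  Integrating gives the first claim. By Lemma~\ref{lem:kernels}, we have $M_2'=b+O(aM_1)$ and
  $M_3'=c+O(aM_2+bM_1)$. Integrating these in turn gives the other two.
\end{proof}

We need a finer expansion when $b$ and $c$ are of second and third order. Give $a$, $b$, and $c$
\emph{weights} $1$, $2$, and $3$, and let the weight of a monomial be the sum of the weights of its
factors.

\begin{lemma}\label{lem:fine}
  Let $\sigma,\xi\in(0,1]$, and suppose that $a=O(\sigma\xi)$, $b=O(\sigma\xi^2)$, and
  $c=O(\sigma\xi^3)$. Then $v=\Poi(\nu)$ satisfies
  \begin{align}
    m_1(v)&=a-a^2+\bigl(\tfrac53a^3+ab\bigr)-\bigl(\tfrac{13}3a^4+7a^2b+b^2\bigr)\label{eq:m1}\\
      &\qquad+\bigl(\tfrac{227}{15}a^5+\tfrac{134}3a^3b+20ab^2+3a^2c+bc\bigr)+O(\sigma^2\xi^6),\notag\\
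    m_2(v)&=b+3a^2-(14a^3+12ab)\label{eq:m2}\\
      &\qquad+(67a^4+120a^2b+18b^2+6ac)+O(\sigma^2\xi^5),\notag\\
    m_3(v)&=c+15ab+15a^3+O(\sigma^2\xi^4).\label{eq:m3}
  \end{align}
\end{lemma}
\begin{proof}
  Lemma~\ref{lem:crude} applied to $\tau\nu$ shows that $M_j=O(\sigma\xi^j)$ for $j\leq3$, uniformly in
  $\tau$. Inserting Lemma~\ref{lem:kernels} into \eqref{eq:ODE}, we obtain
  \begin{align*}
    M_1'&=a-2aM_1+(aM_2+bM_1)-2bM_2+(bM_3+cM_2)+O(\sigma^2\xi^6),\\
    M_2'&=b+6aM_1-12(aM_2+bM_1)+6(aM_3+cM_1)+36bM_2+O(\sigma^2\xi^5),\\
    M_3'&=c+15(aM_2+bM_1)+O(\sigma^2\xi^4).
  \end{align*}
  We solve these equations in order of increasing weight. Every $M_i$ on the right is multiplied by
  $a$, $b$, or $c$. An error $O(\sigma\xi^n)$ in $M_i$, multiplied by the factor of weight $l$, therefore
  contributes $O(\sigma^2\xi^{n+l})$. In particular, the terms of weight $n$ in $M_j'$ are found from terms
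  of lower weight in $M_1,M_2,M_3$. Denoting them by $[M_j']_n$, and integrating each from $0$ before
  using it, we find
  \begin{align*}
    [M_1']_1&=a,\\
    [M_1']_2&=-2a^2\tau,\\
    [M_2']_2&=b+6a^2\tau,\\
    [M_1']_3&=5a^3\tau^2+2ab\tau,\\
    [M_2']_3&=-42a^3\tau^2-24ab\tau,\\
    [M_3']_3&=c+45a^3\tau^2+30ab\tau,\\
    [M_1']_4&=-\bigl(\tfrac{10}3+14\bigr)a^4\tau^3-(2+12+1+6)a^2b\tau^2-2b^2\tau,\\
    [M_2']_4&=(10+168+90)a^4\tau^3+(6+144+12+90+108)a^2b\tau^2+(36b^2+12ac)\tau,\\
    [M_1']_5&=\bigl(\tfrac{26}3+67\bigr)a^5\tau^4+\bigl(14+120+\tfrac53+28+15\bigr)a^3b\tau^3\\
       &\qquad+(2+18+1+24+15)ab^2\tau^2+(6+3)a^2c\tau^2+2bc\tau.
  \end{align*}
  In the last three formulas, the summands appear in the order of the terms that produce them.
  Integrating over $0\leq\tau\leq1$ gives \eqref{eq:m1}--\eqref{eq:m3}.
\end{proof}

\section{Concordance}\label{sec:concordance}

In this section we prove Theorem~\ref{thm:coefficients} and Corollary~\ref{cor:none}. Assume that
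$\sigma>0$ and that $\Psi$ is concordant at scale $\epsilon$. Let $\eta$, $x_t$, and $q_t$ be as in
Definition~\ref{def:concordant}, and note that $q_N\leq2\sigma\epsilon$. For a given $t\leq N$, we let
$a$, $b$, and $c$ be the first three moments of $\nu_{x_t}$. By \eqref{eq:nu.moments},
\begin{align}\label{eq:abc}
  a=F(q_t),\qquad b=\kappa_2F\bigl(m_2(x_t)\bigr),\qquad c=\kappa_3F\bigl(m_3(x_t)\bigr).
\end{align}
All three arguments of $F$ lie in $[0,q_N]$. Since $\kappa_3\leq\kappa_2$, we also have
\begin{align}\label{eq:AB}
  1-\kappa_3\geq\sigma\qquad\text{and}\qquad0\leq B\leq A=\sigma^{-1}-1.
\end{align}

We will estimate $F$ at the points $q_t$ and then interpolate. Each $z\in[0,q_N]$ lies in an interval
$[q_t,q_{t+1}]$ of length at most $\eta$, and $F(q_t)\leq F(z)\leq F(q_{t+1})$. Thus an approximation
of $F$ at these two endpoints by a function with bounded derivative extends to $z$, with additional
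error $O(\eta)$.

\begin{lemma}\label{lem:first.order}
  For $0\leq z\leq q_N$, we have $F(z)=z+O(z^2+\eta)$.
\end{lemma}
\begin{proof}
  Let $m=m_1(\Psi(x_t))$. Then $\abs{m-q_t}\leq15\eta$, and in particular $m\leq1/2$. By
  Lemma~\ref{lem:crude}, we have $m\leq a\leq m/(1-m)$. Hence $F(q_t)=q_t+O(q_t^2+\eta)$, and we
  interpolate.
\end{proof}

The next lemma is where $\sigma>0$ is essential.

\begin{lemma}\label{lem:scales}
  Let $\xi$ be either $\epsilon$ or $\epsilon^2$, and suppose that $q_t=O(\sigma\xi)$. Then
  \begin{align*}
    a=O(\sigma\xi),\qquad b=O(\sigma\xi^2),\qquad c=O(\sigma\xi^3),\qquad m_2(x_t)=O(\sigma\xi^2).
  \end{align*}
\end{lemma}
\begin{proof}
  For either value of $\xi$, we have $\eta\leq\sigma^2\xi^3$. Lemma~\ref{lem:first.order} gives
  $a=O(\sigma\xi)$. By concordance and Lemma~\ref{lem:crude},
  \begin{align*}
    m_2(x_t)=m_2(\Psi(x_t))+O(\eta)=b+O(\sigma^2\xi^2).
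  \end{align*}
  Since $m_2(x_t)\leq q_t$, equation \eqref{eq:abc} and Lemma~\ref{lem:first.order} give
  $b=\kappa_2b+O(\sigma^2\xi^2)$. As $1-\kappa_2=\sigma$, it follows that $b$ and $m_2(x_t)$ are
  $O(\sigma\xi^2)$.

  In the same way, $m_3(x_t)=c+O(ab+a^3+\eta)=c+O(\sigma^2\xi^3)$. Since
  $m_3(x_t)\leq m_2(x_t)=O(\sigma\xi^2)$, equation \eqref{eq:abc} and Lemma~\ref{lem:first.order} give
  $c=\kappa_3c+O(\sigma^2\xi^3)$. By \eqref{eq:AB}, we have $c=O(\sigma\xi^3)$.
\end{proof}

To compute $b$ accurately, we need $F$ to second order at the point $m_2(x_t)$. We get it from the
approximate fixed points at the smaller scale $\epsilon^2$.

\begin{lemma}\label{lem:second.order}
  For all $t\leq N$, we have $F(m_2(x_t))=m_2(x_t)+m_2(x_t)^2+O(\eta)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:scales} with $\xi=\epsilon$, there is an absolute constant $D$ such that
  $m_2(x_t)\leq D\sigma\epsilon^2$ for all $t\leq N$. It therefore suffices to show that
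  $F(z)=z+z^2+O(\eta)$ for $0\leq z\leq\min(D\sigma\epsilon^2,q_N)$.

  Consider any $t\leq N$ with $q_t\leq(D+1)\sigma\epsilon^2$. Lemmas~\ref{lem:scales} and~\ref{lem:fine} apply
  with $\xi=\epsilon^2$. Every term of weight at least $3$ in \eqref{eq:m1} is then
  $O(\sigma^2\xi^3)=O(\eta)$, so $q_t=a-a^2+O(\eta)$. Since $a^3=O(\eta)$, this gives
  $F(q_t)=a=q_t+q_t^2+O(\eta)$. Interpolation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
  Fix $t\leq N$. By Lemma~\ref{lem:scales}, the expansions \eqref{eq:m1}--\eqref{eq:m3} hold for
  $v=\Psi(x_t)$ with $\xi=\epsilon$. By concordance, they remain true with $x_t$ in place of $v$.

  First, we express $b$ and $c$ in terms of $a$. By \eqref{eq:m2}, we have
  $m_2(x_t)^2=(b+3a^2)^2+O(\sigma^2\epsilon^5)$. Insert this, \eqref{eq:m2}, and
  Lemma~\ref{lem:second.order} into the formula for $b$ in \eqref{eq:abc}. Moving the term $\kappa_2b$
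  to the left and dividing by $\sigma$ gives
  \begin{align}\label{eq:b}
    b=A\bigl(3a^2-14a^3-12ab+76a^4+126a^2b+19b^2+6ac\bigr)+O(\sigma\epsilon^5).
  \end{align}
  Lemma~\ref{lem:first.order} shows that $F(m_3(x_t))=m_3(x_t)+O(\sigma^2\epsilon^4)$. With
  \eqref{eq:m3}, \eqref{eq:abc}, and \eqref{eq:AB}, this gives
  \begin{align}\label{eq:c}
    c=15B(ab+a^3)+O(\sigma\epsilon^4).
  \end{align}

  A monomial of weight $n$ with at least two factors is $O(\sigma^2\epsilon^n)$, and it is
  $O(\sigma\epsilon^n)$ after multiplication by $A$ or $B$. Each substitution into \eqref{eq:b} thus gains
  a power of $\epsilon$. To begin, $b=3Aa^2+O(\sigma\epsilon^3)$. Substituting this into \eqref{eq:c}, and
  substituting twice into \eqref{eq:b}, we obtain
  \begin{align*}
    b=b_2a^2+b_3a^3+b_4a^4+O(\sigma\epsilon^5),\qquad c=c_3a^3+O(\sigma\epsilon^4),
  \end{align*}
  where
  \begin{align*}
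    b_2&=3A,\\
    c_3&=15B(b_2+1)=15B(1+3A),\\
    b_3&=A(-14-12b_2)=-14A-36A^2,\\
    b_4&=A(-12b_3+76+126b_2+19b_2^2+6c_3)=76A+546A^2+603A^3+6Ac_3.
  \end{align*}

  Next, we substitute these expressions into \eqref{eq:m1}. Since $b_na^n=O(\sigma\epsilon^n)$ and
  $c_3a^3=O(\sigma\epsilon^3)$, the result is
  \begin{align}\label{eq:G}
    q_t=G(a)+O(\sigma^2\epsilon^6),\qquad\text{where }G(a)=a-a^2+G_3a^3+G_4a^4+G_5a^5
  \end{align}
  and
  \begin{align*}
    G_3&=\tfrac53+b_2=\tfrac53+3A,\\
    G_4&=-\tfrac{13}3+b_3-7b_2-b_2^2=-\tfrac{13}3-35A-45A^2,\\
    G_5&=\tfrac{227}{15}+b_4-7b_3-2b_2b_3+\tfrac{134}3b_2+20b_2^2+(3+b_2)c_3\\
       &=\tfrac{227}{15}+308A+1062A^2+819A^3+45B(1+3A)^2.
  \end{align*}

  Last, we invert $G$. Through degree $5$, its compositional inverse is
  $\Phi(z)=z+z^2+f_3z^3+f_4z^4+f_5z^5$, where
  \begin{align*}
    f_3=2-G_3,\qquad f_4=5-5G_3-G_4,\qquad f_5=14-21G_3-6G_4+3G_3^2-G_5.
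  \end{align*}
  These are the values in the statement of the theorem. In particular,
  \begin{align*}
    f_5&=\bigl(14-35+26+\tfrac{25}3-\tfrac{227}{15}\bigr)+(-63+210+30-308)A\\
       &\qquad+(270+27-1062)A^2-819A^3-45B(1+3A)^2.
  \end{align*}

  It remains to check that the error from the inversion is uniform in $\sigma$. By \eqref{eq:AB}, both
  $G_n$ and $f_n$ are $O(\sigma^{2-n})$. We can therefore write $G(z)=z+\sigma^2P(z/\sigma)$ and
  $\Phi(z)=z+\sigma^2Q(z/\sigma)$ for polynomials $P$ and $Q$ with bounded coefficients. With
  $s=a/\sigma$,
  \begin{align*}
    \Phi(G(a))-a=\sigma^2\bigl(P(s)+Q(s+\sigma P(s))\bigr).
  \end{align*}
  The polynomial in parentheses has bounded degree and coefficients, and it is divisible by $s^6$.
  Since $s=O(\epsilon)$, we have $\Phi(G(a))=a+O(\sigma^2\epsilon^6)$. Also $\Phi'(z)=O(1)$ whenever
  $z=O(\sigma\epsilon)$. Applying $\Phi$ to \eqref{eq:G} now gives
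  $F(q_t)=a=\Phi(q_t)+O(\sigma^2\epsilon^6)$. This holds for every $t\leq N$, and the theorem follows by
  interpolation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
  Suppose that $\Psi$ is concordant at scale $\epsilon$, and let $h=\sigma\epsilon/5$. Since
  $F^{(5)}\geq0$ on $[0,1)$, the fifth difference of $F$ with step $h$ is nonnegative. By
  Theorem~\ref{thm:coefficients},
  \begin{align*}
    0\leq\sum_{i=0}^5(-1)^{5-i}\binom5iF(ih)=120f_5h^5+O(\sigma^2\epsilon^6).
  \end{align*}
  Comparing coefficients shows that $f_5\leq-(1+A)^3=-\sigma^{-3}$. Dividing by $\sigma^2\epsilon^5$, we
  get $120/5^5\leq O(\epsilon)$. This fails when $\epsilon$ is at most a sufficiently small absolute
  constant.
\end{proof}

\section{Proofs of main theorems}\label{sec:main}

Fix a Raptor system with load $\alpha$ and redundancy at most $\beta$. From now on, $v_t$ and $x_t$ are
the channels in \eqref{eq:DE}, and
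\begin{align*}
  q_t=m_1(x_t),\qquad\Delta=\alpha C+4\beta^{1/3}-I_\infty.
\end{align*}
We first show that if $\Delta$ is small, the decoder must move slowly.

\begin{prop}\label{prop:balance}
  Suppose $0<\beta\leq1$. Let $T\in\{1,2,\ldots,\infty\}$ be the first $t$ for which
  $1-q_t<\beta^{2/3}$. Then
  \begin{align*}
    \Delta\geq\beta^{1/3}+\gamma_1\biggl(\frac{F(0)}{2+F(0)}\biggr)^2
      +\frac{\gamma_1}2F'(0)\sum_{0\leq t<T}(q_{t+1}-q_t)^2.
  \end{align*}
\end{prop}
\begin{proof}
  Split the gain in one round as $I(x_{t+1})-I(x_t)=P_t+L_t$, where
  \begin{align*}
    P_t&=I(v_t\vc e_{t+1})-I(v_t\vc e_t),\\
    L_t&=I(v_{t+1}\vc e_{t+1})-I(v_t\vc e_{t+1}).
  \end{align*}
  These are the contributions of the precode and of the LT code, and both are nonnegative. Fix a finite
  $n$ with $1\leq n\leq T$. By \eqref{eq:gain}, we have $P_t\leq I(e_{t+1})-I(e_t)$. Using \eqref{eq:I.m}
  and \eqref{eq:redundancy},
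  \begin{align}\label{eq:P.sum}
    \sum_{t=0}^{n-1}P_t\leq m_1(e_n)\leq\frac{2\beta}{1-q_{n-1}}\leq2\beta^{1/3}.
  \end{align}

  For the first round, write $v_1=\Poi(w_1W)=y\vc y$ with $y=\Poi(w_1W/2)$. By (F2), capacity is
  subadditive under $\vc$. Thus $L_0\leq I(v_1)$ and $I(y)\leq w_1C/2$. Lemma~\ref{lem:crude} gives
  $m_1(y)\geq F(0)/(2+F(0))$, and applying (F2) again,
  \begin{align}\label{eq:L0}
    L_0\leq2I(y)-I(y\cc y)\leq w_1C-\gamma_1\biggl(\frac{F(0)}{2+F(0)}\biggr)^2.
  \end{align}

  For $t\geq1$, apply Lemma~\ref{lem:children} with $x=e_{t+1}$, with the Poisson generating function
  $\Lambda(z)=\lambda(z)=e^{w'(1)(z-1)}$, and with the channels
  $\nu_{x_{t-1}}/w'(1)\preceq\nu_{x_t}/w'(1)$. Since $x_t\preceq v_t\vc e_{t+1}$, we obtain from
  \eqref{eq:nu.moments} that
  \begin{align*}
    L_t\leq\sum_j\gamma_j\kappa_j\bigl(1-m_j(x_t)\bigr)\bigl(F(m_j(x_t))-F(m_j(x_{t-1}))\bigr).
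  \end{align*}
  As $F'$ is increasing, for $0\leq p\leq p'\leq1$ we have
  \begin{align*}
    (1-p')\bigl(F(p')-F(p)\bigr)&=\int_p^{p'}(1-z)F'(z)\,dz-\int_p^{p'}(p'-z)F'(z)\,dz\\
      &\leq\int_p^{p'}(1-z)F'(z)\,dz-\tfrac12F'(0)(p'-p)^2.
  \end{align*}
  We use this for every $j$ and keep the negative term only for $j=1$. Since
  $\int_0^1(1-z)F'(z)\,dz=m_1(W)(\alpha-w_1)$ and $m_1(W)\sum_j\gamma_j\kappa_j=C$, it follows that
  \begin{align}\label{eq:L.sum}
    \sum_{t=1}^nL_t\leq(\alpha-w_1)C-\frac{\gamma_1}2F'(0)\sum_{t=0}^{n-1}(q_{t+1}-q_t)^2.
  \end{align}
  Adding \eqref{eq:P.sum}, \eqref{eq:L0}, and \eqref{eq:L.sum}, and using $L_n\geq0$, we get
  \begin{align*}
    I(x_n)+\gamma_1\biggl(\frac{F(0)}{2+F(0)}\biggr)^2
      +\frac{\gamma_1}2F'(0)\sum_{t=0}^{n-1}(q_{t+1}-q_t)^2\leq\alpha C+2\beta^{1/3}.
  \end{align*}
  If $T=\infty$, the proposition follows by letting $n\to\infty$. Otherwise, take $n=T$. By (F3) and
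  Jensen's inequality, $I(x_T)\geq1-\sqrt{1-q_T}\geq I_\infty-\beta^{1/3}$, and the proposition follows
  in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\epsilon_0$ be the constant from Corollary~\ref{cor:none}, and set $c_0=\epsilon_0^{12}/24$. The
  theorem is trivial for $\beta>1$. A system with redundancy at most $0$ has redundancy at most $\beta$ for
  every $\beta>0$, so by continuity we may assume that $0<\beta\leq1$. Proposition~\ref{prop:balance} gives
  $\Delta\geq0$, so we may also assume that $\sigma>0$ and $I_\infty>0$.

  Let $\epsilon=\epsilon_0I_\infty$ and $\eta=\sigma^2\epsilon^6$. The theorem asserts that
  $\Delta\geq\eta^2/24$. Supposing that $\Delta<\eta^2/24$, we will show that $\Psi$ is concordant at scale
  $\epsilon$.

  Proposition~\ref{prop:balance} and $\gamma_1>2/3$ give $\beta\leq\Delta^3\leq\eta/4$ and
  $F(0)/(2+F(0))\leq\eta/4$. The second bound implies $F(0)\leq\eta$. The first, with
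  \eqref{eq:redundancy}, implies that
  \begin{align}\label{eq:early}
    t<T\quad\text{and}\quad m_1(e_{t+1})\leq\eta\qquad\text{whenever }q_t\leq1/2.
  \end{align}

  Next, we bound $F'(0)$ from below. Let $z=\sigma\epsilon\leq1/100$. By \eqref{eq:I.m}, we have
  $\lim_tq_t\geq I_\infty>z$, so there is a first time $N\geq1$ with $q_N\geq z$. Since
  $\alpha C\leq I_\infty+\Delta\leq2$, we have $\alpha m_1(W)\leq3$ by \eqref{eq:I.m}. As
  $dz^{d-1}\leq3z^2$ for $d\geq3$, this gives $F(z)\leq F(0)+F'(0)z+9z^2$. By \eqref{eq:subadditive},
  Lemma~\ref{lem:crude}, and \eqref{eq:early},
  \begin{align*}
    z\leq q_N\leq F(q_{N-1})+m_1(e_N)\leq F(z)+\eta\leq2\eta+F'(0)z+9z^2.
  \end{align*}
  Since $\eta\leq z/100$, it follows that $F'(0)\geq1/2$.

  Proposition~\ref{prop:balance} and \eqref{eq:early} now show that
  \begin{align}\label{eq:steps}
    q_{t+1}-q_t\leq\sqrt{6\Delta}\leq\eta\qquad\text{whenever }q_t\leq1/2.
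  \end{align}
  In particular, $q_N\leq z+\eta\leq1/2$, so \eqref{eq:early} and \eqref{eq:steps} apply to all $t\leq N$.
  Thus $x_0,\ldots,x_N$ satisfy conditions (i) and (ii) of Definition~\ref{def:concordant}.

  For condition (iii), let $t\leq N$. Both $x_t$ and $\Psi(x_t)$ are degraded with respect to
  $x_{t+1}=\Psi(x_t)\vc e_{t+1}$. Both have first moment at least $q_{t+1}-\eta$, the former by
  \eqref{eq:steps} and the latter by \eqref{eq:subadditive} and \eqref{eq:early}. For $j\leq3$, it follows
  from \eqref{eq:order} that $m_j(x_t)$ and $m_j(\Psi(x_t))$ both lie in the interval
  $[m_j(x_{t+1})-15\eta,\,m_j(x_{t+1})]$. Hence $\Psi$ is concordant at scale $\epsilon\leq\epsilon_0$,
  contradicting Corollary~\ref{cor:none}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overhead}]
  If $\alpha$ is sufficient, then Theorem~\ref{thm:main} gives
  \begin{align*}
    \alpha C+4\zeta^{1/3}\geq1-\zeta+c_0\sigma^4(1-\zeta)^{12}
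  \end{align*}
  for every $\zeta\in(0,1)$. Letting $\zeta\to0$ proves the lower bound.

  For the upper bound, we use Luby's degree distribution \cite{Luby} and the standard comparison with an
  erasure channel through the Bhattacharyya parameter \cite{Khandekar,RU}. Let $J=1-Z$. For
  $s,s'\in[0,1]$,
  \begin{align*}
    (s+s'-ss')^2-(s^2+s'^2-s^2s'^2)=2ss'(1-s)(1-s')\geq0.
  \end{align*}
  Taking $s=\sqrt{1-u}$ and $s'=\sqrt{1-u'}$ shows that $1-\sqrt{1-uu'}\geq(1-s)(1-s')$, and so
  $J(x\cc y)\geq J(x)J(y)$. By (F3),
  \begin{align*}
    J(\Psi(x))=1-\exp\biggl(-\int\bigl(1-\sqrt{1-u}\bigr)\,d\nu_x\biggr)
      \geq1-\exp\bigl(-J(W)\,w'(J(x))\bigr).
  \end{align*}
  Given $\zeta\in(0,1)$, use no precode and take
  \begin{align*}
    w(z)=\frac1{J(W)}\biggl(\zeta z+\sum_{d=2}^D\frac{z^d}{d(d-1)}\biggr),
  \end{align*}
  with $D$ so large that $J(W)w'(z)>-\ln(1-z)$ on $[0,1-\zeta]$. The sequence $J(x_t)$ is increasing by
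  (F1), and its limit $\ell$ satisfies $\ell\geq1-\exp(-J(W)w'(\ell))$. Hence $\ell>1-\zeta$, and
  $I_\infty>1-\zeta$ by (F3). The load is at most $(1+\zeta)/J(W)$, so every $\alpha>1/J(W)$ is sufficient.

  Let $V$ have law $u\,W(du)/m_1(W)$, so that $\E[1-V]=\sigma$. Since
  $1-\sqrt{1-u}=u/(1+\sqrt{1-u})$, Jensen's inequality and \eqref{eq:I.m} give
  \begin{align*}
    \frac{J(W)}{C}\geq\frac{J(W)}{m_1(W)}=\E\biggl[\frac1{1+\sqrt{1-V}}\biggr]\geq\frac1{1+\sqrt\sigma}.
  \end{align*}
  Therefore $\ov(W)\leq C/J(W)-1\leq\sqrt\sigma$. Finally, a capacity-achieving sequence exists if and
  only if $\ov(W)=0$. By the two bounds, this happens if and only if $\sigma=0$.
\end{proof}

\section{Conclusions and remaining questions}

We have shown that Raptor codes achieve capacity under belief propagation on erasure channels and on
no other binary-input symmetric channel. The obstruction arises at the very start of decoding, where
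the precode has no influence and the first six masses of the degree distribution are forced.

The size of the gap remains to be determined. We have not computed $c_0$, and the value that our proof
would give is far too small to matter in practice. We also do not know the true order of $\ov(W)$ as
$\sigma\to0$, even for the binary symmetric channel, where Theorem~\ref{thm:overhead} places it between
constant multiples of $p^4$ and $\sqrt p$.

Our results cover joint decoding when the rate of the precode tends to $1$, and two-stage decoding when
that rate is bounded away from $0$ (Remark~\ref{rmk:two.stage}). They do not cover a jointly decoded
precode of substantial redundancy, which can supply information from the first round. What is the least
redundancy with which such a code can achieve capacity? Theorem~\ref{thm:main} shows that it is positive
whenever $\sigma>0$. Nor do our results address runs of belief propagation in which the number of rounds
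grows with the block length, where density evolution need not apply.

Finally, the method of concordance should make sense for LT codes over larger fields, and for codes whose
input bits have a prescribed degree distribution other than the Poisson. In each case one can try to solve
for the output degrees and look for a negative mass. We found ours by calculation. A probabilistic
explanation of its sign, like the martingale that explains the positivity of the masses in
\cite{Johnson}, might treat all of these cases at once.

\end{document}
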